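\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{L}}
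\newcommand{\PSU}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tG}{{\tilde G}}
\let\la=\lambda
\let\ga=\gamma
\let\Ga=\Gamma
\let\vt=\vartheta
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Heights and Galois automorphisms]{Heights and Galois Automorphisms\\
 beyond the Principal Block}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Galois version of Brauer's height zero conjecture for all
$2$-blocks whose canonical character is real. This settles a question of Malle
and Navarro, who treated principal blocks. The proof goes through a stronger
statement, in which Galois automorphisms are combined with group automorphisms.
\end{abstract}

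\maketitle

\section{Introduction}

Which characters of a block does one need in order to see that its defect
group is non-abelian? By Brauer's height zero conjecture, now a theorem
\cite{KM,MNST,Ru}, a $p$-block has abelian defect groups exactly when all of
its irreducible characters have height zero. Malle and Navarro \cite{MN} found
that for principal $2$-blocks fewer characters suffice. It is enough to test
those fixed by the element $\sigma\in\Gal(\QQ^{\rm ab}/\QQ)$ which inverts the
roots of unity of odd order and is trivial on those of $2$-power order.

Their theorem has since been sharpened. Let $\cJ$ be the group of all
$\tau\in\Gal(\QQ^{\rm ab}/\QQ)$ with $\tau^2=1$ that fix the $2$-power roots
of unity. Malle, Moret\'o, Rizo and Schaeffer Fry \cite{MMRS} showed that the
$\cJ$-invariant characters suffice. They also conjectured an analogue for odd
primes, whose proof was completed by Moret\'o, Rizo and Souza \cite{MRS}.
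\medskip

All of these results concern principal blocks. For other blocks some
hypothesis is needed, as the statement fails for a real $2$-block of a group of
order~$96$, see \cite{MN}. Let $B$ be a $2$-block of $G$ with defect group $D$,
and let $\theta\in\Irr(DC_G(D)/D)$ be a canonical character of $B$. As $\theta$
has defect zero, it is $\sigma$-invariant if and only if it is real. In the
introduction of \cite{MN} it is suggested that this might be the right
hypothesis. Our main result confirms this, and does so in the sharper form
of~\cite{MMRS}.

\begin{thmA}
 Let $B$ be a $2$-block of a finite group with defect group $D$ and real
 canonical character $\theta$, and let $\cJ_\theta$ be the stabiliser of
 $\theta$ in $\cJ$. The following are equivalent:
 \begin{enumerate}[\rm(1)]
  \item $D$ is abelian;
  \item every $\sigma$-invariant character in $\Irr(B)$ has height zero;
  \item every $\cJ_\theta$-invariant character in $\Irr(B)$ has height zero.
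 \end{enumerate}
\end{thmA}

For $\theta=1$ this gives back \cite[Thm.~A]{MN} and the case $p=2$ of
\cite[Thm.~2]{MMRS}. None of the other blocks in Theorem~A has maximal defect
\cite[Lemma~3.1]{MN}, so the arguments with Sylow subgroups used in those
papers are not available.
\medskip

The hypothesis on $\theta$ does not survive the Fong--Reynolds reduction. We
therefore prove a more general statement, which also applies to blocks that are
not real.

\begin{thmB}
 Let $B$ be a $2$-block of a finite group $G$ with non-abelian defect group $D$
 and canonical character $\theta$. Let $\Ga\le\Aut(G)\times\cJ$ be a finite
 $2$-group that centralises $D$, fixes $\theta$, and whose image in $\cJ$
 contains $\sigma$. Then $\Ga$ fixes a character of positive height in
 $\Irr(B)$.
\end{thmB}

A basic difficulty is that a Galois-invariant character of a normal subgroup of
index~$2$ need not lie under any Galois-invariant irreducible character. We
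deal with this by attaching to each $\chi\in\Irr(B)$ a virtual character of $D$
that records the height of $\chi$ and does not change under $\cJ$. For groups
of Lie type in odd characteristic, the hypothesis on $\theta$ turns out to
force the block to contain regular characters. This allows an argument that is
almost independent of the type.

The proof depends on the classification of finite simple groups. It uses the
theorem of Kessar and Malle \cite{KM} that blocks with abelian defect groups
only have characters of height zero, and in one place Ruhstorfer's proof
\cite{Ru} of the Alperin--McKay and height zero conjectures for $p=2$. We also
need the following form of the It\^o--Michler theorem, proved in
\cite[Thm.~B]{MN} for $\sigma$ and in \cite[Thm.~3]{MMRS} for $\cJ$:
\begin{quote}
 (IM)\quad If all $\cJ$-invariant irreducible characters of a finite group have
 odd degree, then it has a normal Sylow $2$-subgroup.
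\end{quote}
The first steps of our reduction follow the pattern of \cite{NS,MNST}. We do
not know whether the assumption on $\sigma$ in Theorem~B can be dropped, and we
do not treat odd primes.
\medskip

Section~\ref{sec:blocks} contains the tools from block theory. Quasi-simple
groups are dealt with in Section~\ref{sec:simple}. After two lemmas on normal
subgroups in Section~\ref{sec:normal}, we prove Theorems~B and~A in
Section~\ref{sec:proof}.

\section{Galois action on blocks}   \label{sec:blocks}

All blocks are $2$-blocks, and we identify them with their idempotents over a
sufficiently large complete valuation ring $\cO$. We follow \cite{Na} for
blocks and \cite[Part~IV]{AKO} for Brauer pairs. If $(v,c)$ is a subsection of
$G$, the \emph{$(v,c)$-part} of a class function $\chi$ is the component in $c$
of the function $y\mapsto\chi(vy)$ on the elements of odd order of $C_G(v)$. We
write $[\ ,\ ]^0$ for the inner product taken over the elements of odd order.

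\subsection{Admissible groups}
An \emph{operator group} on $G$ is a finite $2$-group $\Ga$ with a homomorphism
$\Ga\to\Aut(G)\times\cJ$. It acts on $G$ through the first factor, and on the
characters and blocks of subgroups through both. This action respects the
inclusion of Brauer pairs. Indeed, inclusions are built from relations
$\Br_v(b)c=c$, and by the second main theorem such a relation says that some
character in $b$ has non-zero $(v,c)$-part.

Let $B$ be a block of $G$ with maximal Brauer pair $(D,e)$ and corresponding
canonical character $\theta$. We call $\Ga$ \emph{admissible} for $B$ if, for
some such pair, it centralises $D$ and fixes $e$ (equivalently $\theta$), and
if its image in $\cJ$ contains~$\sigma$.

Let $\Ga$ be admissible, let $N\unlhd G$ be $\Ga$-stable, and suppose that $B$
covers only one block $b$ of $N$. The blocks $f$ of $C_N(D)$ covered by $e$ are
conjugate under $C_G(D)$. So we may replace $\Ga$ by a Sylow $2$-subgroup of
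the stabiliser of $f$ in $C_G(D)\rtimes\Ga$ without changing its image in
$\Out(G)\times\cJ$. We then say that $\Ga$ is \emph{adapted} to $N$. In the
same way $\Ga$ can be adapted to two nested normal subgroups, with one chosen
block covering the other. For each $R\le D$ there is a unique block $f_R$ of
$C_N(R)$ with $(R,f_R)\le(D,f)$, so an adapted group fixes all $f_R$. In
particular, if $D\cap N\le R\le D$, then it is admissible for the block of $NR$
covering $b$, which has defect group~$R$.

Most of our invariant characters come from the following familiar principle
(compare \cite[\S2]{MRS}), which is proved by summing over $\Ga$-orbits.

\begin{lem}   \label{lem:fix}
 Let $\Ga$ be an operator group on $G$. Let $x$ be a $\Ga$-invariant
 $\ZZ_{(2)}$-linear combination of irreducible characters, with $x(1)\ne0$. If
 all of these characters have degree divisible by $x(1)_2$, then $\Ga$ fixes
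 one of them, say $\chi$, with $\chi(1)_2=x(1)_2$.
\end{lem}

Let $x_B$ be the component of $\theta^G$ in $B$. Then $x_B(1)_2=|G:D|_2$ by
\cite[Cor.~6.4]{Na}. Hence:

\begin{cor}   \label{cor:ht0}
 An operator group stabilising $(D,e)$ fixes a character of height zero in
 $\Irr(B)$ with $O_2(G)$ in its kernel.
\end{cor}

\subsection{A virtual character of the defect group}
Let $\cF$ be the fusion system of $B$ on $D$, and write
$(\langle v\rangle,e_v)\le(D,e)$ for $v\in D$. For an $\cF$-stable class
function $\la$ of $D$ and $\chi\in\Irr(B)$, the class function $\la*\chi$ is
obtained by multiplying each $(v,e_v)$-part of $\chi$ by $\la(v)$. By Brou\'e
and Puig \cite{BP1}, it is a generalised character if $\la$ is, and it is
irreducible if $\la$ is a linear character. Define an $\cF$-stable class
function $s_\chi$ of $D$ by
$$[s_\chi,\la]=[\chi,\la*x_B]\qquad\text{for all $\cF$-stable $\la$},$$
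and extend this notation linearly in $\chi$. Recall that $\ZZ_{(2)}\Irr(D)$ is
a local ring. Its units are the elements of odd degree, and these have no zeros
on $D$. Each of its elements has a determinant, which is a linear character
of~$D$.

\begin{lem}   \label{lem:s}
 Let $\chi\in\Irr(B)$ have height $h$.
 \begin{enumerate}[\rm(a)]
  \item Averaging over $\cF$-classes, $\psi\mapsto\psi^\natural$, preserves
   $\ZZ_{(2)}\Irr(D)$. Moreover, $s_\chi\in\ZZ_{(2)}\Irr(D)$.
  \item We have $s_\chi(1)_2=2^h$, and $s_{x_B}$ is a unit.
  \item The value $s_\chi(v)$ is a linear function of the $(v,e_v)$-part of
   $\chi$. In particular $s_{\la*\chi}=\la s_\chi$, and
   $s_{\eps\chi}=\eps_Ds_\chi$ for linear $\eps\in\Irr(G)$ of $2$-power order.
  \item If $\ga=(a,\tau)\in\Aut(G)\times\cJ$ stabilises $(D,e)$, then
   $s_{\chi^\ga}=(s_\chi)^a$.
 \end{enumerate}
\end{lem}

\begin{proof}
A characteristic biset for $\cF$ (see \cite[Prop.~5.5]{BLO}) defines a map
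$\Omega$ from characters of $D$ to $\cF$-stable characters. Its adjoint
multiplies $\cF$-stable functions by an $\cF$-stable permutation character
$\pi$ of odd degree. So $\psi\mapsto\Omega(\psi)/\pi$ is the orthogonal
projection onto the $\cF$-stable functions, that is,
$\psi^\natural=\Omega(\psi)/\pi$. As $[s_\chi,\psi]=[\chi,\psi^\natural*x_B]$,
we get~(a).

For $\psi\in\Irr(B)$ put $c(\chi,\psi)=|G|[\chi,\psi]^0/\chi(1)$. This is an
integer whose parity does not depend on $\chi$, and it is odd if $\psi$ has
height zero \cite[Lemma~3.22 and Thm.~3.24]{Na}. Taking $\chi_0$ of height
zero, we find
$$c(\chi,x_B)\equiv c(\chi_0,x_B)
  =\sum_\psi[x_B,\psi]\frac{\psi(1)}{\chi_0(1)}c(\psi,\chi_0)
  \equiv\frac{x_B(1)}{\chi_0(1)}\equiv1\pmod2.$$
Since $s_\chi(1)=|D|[\chi,x_B]^0=c(\chi,x_B)\chi(1)/|G:D|$, part~(b) follows.
Parts (c) and~(d) are immediate from the definition, as $\cJ$ fixes all
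characters of~$D$.
\end{proof}

In the next two results $N\unlhd G$ has $2$-power index, $b$ is a $G$-invariant
block of $N$, and $\Ga$ stabilises $N$ and is admissible for the block $B$
covering $b$. Thus $G=ND$.

\begin{cor}   \label{cor:ext0}
 If $\Ga$ fixes $\vt\in\Irr(b)$ of height zero, then it fixes every extension
 $\chi$ of $\vt$ to~$G$.
\end{cor}

\begin{proof}
Let $\ga\in\Ga$ and $\chi^\ga=\eps\chi$ with $\eps\in\Irr(G/N)$. Then
$s_\chi=\eps_Ds_\chi$. As $s_\chi$ is a unit, $\eps=1$.
\end{proof}

\begin{lem}   \label{lem:ext1}
 Assume that $G/N$ is cyclic. Let $\cP\subseteq\Irr(b)$ consist of an odd
 number of characters of height one and be stable under $G$ and $\Ga$. Let
 $(v,c)$ be a $b$-subsection, with $v$ of order at least~$4$, such that
 \begin{enumerate}[\rm(1)]
  \item $G=N\,N_G(\langle v\rangle,c)$;
  \item $(v,c)$ is $N$-conjugate to $(v^{-1},c)$, or $v$ has order~$8$ and
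   $(v,c)$ is $N$-conjugate to $(v^3,c)$; and
  \item the $(v,c)$-part of $\sum_{\vt\in\cP}\vt$ is zero.
 \end{enumerate}
 Then some member of $\cP$ has a $\Ga$-invariant extension to $G$.
\end{lem}

\begin{proof}
We may assume $G>N$. Let $\eps\in\Irr(G/N)$ have order~$2$ and
$\iota\in\Irr(\langle v\rangle)$ order~$4$. By (1) and~(2), some $2$-element
$u$ generating $G$ modulo $N$ stabilises $\langle v\rangle$, $c$ and~$\iota$.
We may take $u$ in a defect group of the block $c$ of $C_N(v)\langle u\rangle$.
After conjugation we then have $v,u\in D$, and $e_v$ is the sum of the
$C_G(v)$-conjugates of $c$.

For $\chi\in\Irr(B)$ put $n(\chi)=[(s_\chi)_{\langle v\rangle},1+\iota]$. This
only depends on the $G$-orbit of characters of $N$ under $\chi$, and it is
constant on $\Ga$-orbits. The irreducible characters of $\langle v,u\rangle$
over $1$ or $\iota$ are linear, and multiplication by $\eps$ permutes them
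without fixed points. So $n(\chi)$ is even if $\eps_Ds_\chi=s_\chi$.

Choose one character of $G$ over each $G$-orbit in $\cP$, let $x$ be their sum,
and put $m(\beta)=[(s_x)_{\langle v\rangle},\beta]$ for
$\beta\in\Irr(\langle v\rangle)$. An odd number of the summands of $x$ have
height one and the others have larger height, so $s_x(1)\equiv2\pmod4$. By~(3)
we have $s_x(v)=0$, that is, $m(\beta)=m(\beta\iota^2)$ for all $\beta$.
With~(2) this gives $m(\beta)=m(\beta^{-1})$. Thus
$s_x(1)\equiv2(m(1)+m(\iota))\pmod4$, and $n(x)$ is odd.

It follows that $n(\chi)$ is odd for some $\chi$ over a $\Ga$-stable $G$-orbit
in $\cP$. Then no non-trivial character of $G/N$ fixes $s_\chi$. Hence $\chi_N$
is irreducible, and $\chi$ is $\Ga$-invariant as in Corollary~\ref{cor:ext0}.
\end{proof}

\subsection{Dade's ramification group}   \label{subsec:dade}
Let $N\unlhd G$, and let $b$ be a $G$-invariant block of $N$ with maximal pair
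$(Q,f)$, where $Q$ is abelian. Let $\theta_Q$ be the canonical character,
$E=N_N(Q,f)/C_N(Q)$ the inertial quotient, and $\hat E$ the group of linear
characters of $E$. Write $C_G(Q,f)$ for the stabiliser of $f$ in $C_G(Q)$. For
$y\in C_G(Q,f)$ and $n\in N_N(Q,f)$, choose an extension $\hat\theta$ of
$\theta_Q$ to $C_N(Q)\langle y\rangle$ and define $\omega(n,y)$ by
$$\hat\theta^{\,n}(xy)=\omega(n,y)\hat\theta(xy)\qquad(x\in C_N(Q)).$$
Then $y\mapsto\omega(\cdot,y)$ is a homomorphism $C_G(Q,f)\to\hat E$, and
$\omega(\cdot,y)$ only depends on the automorphism that $y$ induces on $N$. By
its definition, $\omega$ is equivariant under group and Galois automorphisms.
The product of $N$ with the kernel of this homomorphism is Dade's group $G[b]$,
see \cite[Cor.~12.6]{Da} and \cite[Thm.~3.13]{Mu}. We use two facts.
\begin{enumerate}
 \item[(D1)] The group $G[b]$ fixes all characters in $\Irr(b)$, and
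  $\cO G[b]$ contains the idempotents of all blocks of $G$ covering $b$
  \cite{Da}, \cite[\S3]{Mu}.
 \item[(D2)] If $G=G[b]$ and $|G:N|$ is odd, then each block covering $b$
  contains exactly one irreducible character over each member of $\Irr(b)$
  \cite[Thm.~7]{Ku}.
\end{enumerate}

\section{Characters of quasi-simple groups}   \label{sec:simple}

Throughout this section $S$ is quasi-simple with centre of odd order, and $b$
is a block of $S$ with maximal pair $(Q,f)$, $Q\ne1$, for which an admissible
group exists. We pass freely between $S$ and its central quotients through
which $b$ factors.

\subsection{Existence of invariant characters}
Let $\langle u\rangle$ be a cyclic $2$-group acting on $S$ and stabilising $b$.
An operator group on $S$ is \emph{$u$-admissible} if it commutes with $u$ and,
acting trivially on $u$, is admissible for the block of
$S\rtimes\langle u\rangle$ covering $b$, with respect to a defect group of the
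form $Q\rtimes\langle u\rangle$. A \emph{packet} is a subset
$\cP\subseteq\Irr(b)$ of odd size such that
\begin{enumerate}
 \item[(P1)] the images of $\cP$ under $\Aut(S)$ are pairwise equal or
  disjoint;
 \item[(P2)] $\cP$ is stable under all admissible groups; and
 \item[(P3)] if $\Ga$ is $u$-admissible and $\vt\in\cP$ is fixed by $u$ and
  $\Ga$, then $\Ga$ fixes the extensions of $\vt$ to
  $S\rtimes\langle u\rangle$.
\end{enumerate}
In (P3) it is enough that $\Ga$ fixes one extension. We will prove:

\begin{thm}   \label{thm:nonab}
 If $Q$ is non-abelian, then $b$ has a packet of characters of positive height.
\end{thm}

For abelian $Q$, let $E$ be the inertial quotient and let $Y\le\hat E$ be the
image of $C_{\Aut(S)}(Q,f)$ under $\omega$. By~(D1), $Y$ acts on $\Irr(b)$. The
second result of this section is a variant, for our blocks, of the
classification in \cite{EKKS}.

\begin{thm}   \label{thm:ab}
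 If $Q$ is abelian, then one of the following holds:
 \begin{enumerate}
  \item[\rm(I)] $E$ is cyclic and $Y=\hat E$; or
  \item[\rm(II)] $Y=1\ne E$, and either {\rm(a)} $|[Q,E]|=4$, or {\rm(b)}
   $S=\SL_2(2^m)$, or {\rm(c)} $S$ is $J_1$ or $Co_3$, or $b$ is the principal
   block of ${}^2G_2(3^{2m+1})$.
 \end{enumerate}
\end{thm}

This is clear if $|[Q,E]|\le4$. Note also that $Y=1$ if $b$ is principal or
$\Out(S)=1$. Before proving the two theorems we record what is needed from the
second one.

\begin{prop}   \label{prop:ab}
 Let $b$ be as in Theorem~{\rm\ref{thm:ab}}.
 \begin{enumerate}[\rm(a)]
  \item There is a regular $Y$-orbit $\cS\subseteq\Irr(b)$ that is stable under
   the stabiliser of $b$ in $\Aut(S)\times\cJ$.
  \item Let $b$ be of type {\rm(II)} and let $\Ga$ be admissible. Let $I$ be a
   $2$-group acting on $S$ that commutes with $\Ga$, stabilises $(Q,f)$ and
   fixes each $E$-orbit on $\Irr(Q)$. If $I/C_I(Q)$ is non-trivial and
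   elementary abelian, then it has order~$2$, and some $\vt\in\Irr(b)$ has
   stabiliser $C_I(Q)$ in $I$ and a $\Ga$-stable $I$-orbit.
 \end{enumerate}
\end{prop}

\begin{proof}
Write $Q=[Q,E]\times A$ with $A=C_Q(E)$, and let $\Irr^0(b)$ be the set of
$\chi\in\Irr(b)$ for which $\det s_\chi$ is trivial on $A$. By
Lemma~\ref{lem:s}, the map $(\la,\chi)\mapsto\la*\chi$ is a bijection
$\Irr(A)\times\Irr^0(b)\to\Irr(b)$. It is equivariant under the stabiliser
$\Sigma$ of $(Q,f)$ in $\Aut(S)\times\cJ$. Modulo inner automorphisms, $\Sigma$
is the full stabiliser of~$b$.

In type (I) we show that $\Irr(b)$ contains exactly $|A|$ regular $Y$-orbits.
Then exactly one of them lies in $\Irr^0(b)$, and we take it for $\cS$. Let
$y\in C_{\Aut(S)}(Q,f)$ have odd order and map to a generator of $Y$. Let $b'$
be a block of $S'=S\rtimes\langle y\rangle$ covering $b$. Its inertial quotient
is the kernel of $\omega(\cdot,y)$, which is trivial. So $b'$ is nilpotent, and
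$\Irr(Q)$ acts regularly on $\Irr(b')$ by \cite{BP2}. The characters of
$S'/S'[b]\cong Y$ are the $\omega(n,\cdot)$ with $n\in E$, and multiplication
by $\omega(n,\cdot)$ acts on a maximal $b'$-pair as conjugation by $n$. This
defines an action of $E$ on $\Irr(b')$ compatible with that on $\Irr(Q)$. By
Glauberman's lemma it has $|A|$ fixed points. These are the characters induced
from $S'[b]$, and by (D1) and~(D2) they correspond to the regular $Y$-orbits in
$\Irr(b)$.

In types (II)(b) and (II)(c), take $\cS=\{1_S\}$ if $b$ is principal, and
otherwise use Corollary~\ref{cor:ht0} and $\Out(S)=1$. In type (II)(a) we have
$|\Irr(b)|=|\Irr(\fA_4\times A)|=4|A|$ by \cite{KM,Ru}, so $|\Irr^0(b)|=4$. By
Corollary~\ref{cor:ht0}, each finite $2$-subgroup of $\Sigma$ fixes a point of
$\Irr^0(b)$. A subgroup of $\fS_4$ whose Sylow $2$-subgroup has a fixed point
has one itself. This proves~(a).

For (b), note that $C_I(Q)$ acts trivially on $\Irr(b)$, by \cite{KM} applied
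to cyclic extensions of $S$. Type (II)(c) cannot occur, as $|\Out(S)|$ is odd
there. In type (II)(b), $\Ga$ induces inner automorphisms and $I/C_I(Q)$ is
generated by the field automorphism of order~$2$. We take for $\vt$ a character
of degree $2^m-1$ labelled by an element of prime order dividing $2^m+1$. In
type (II)(a), $I$ centralises $A$, so $|I:C_I(Q)|=2$. For
$u\in I\setminus C_I(Q)$ the group $Q\rtimes\langle u\rangle$ is non-abelian.
So by \cite{Ru}, $u$ moves a character of $b$, and hence some
$\vt\in\Irr^0(b)$. The $2$-group $I\times\Ga$ has a fixed point on $\Irr^0(b)$,
so it acts there as a group of order~$2$. Thus $\vt$ is as required.
\end{proof}

\subsection{Alternating, sporadic, Ree and Suzuki groups}

\begin{lem}   \label{lem:single}
 Let $S$ be simple and let $\vt\in\Irr(b)$ be $\cJ$-invariant. Then $\{\vt\}$
 is a packet in each of the following cases:
 \begin{enumerate}[\rm(1)]
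  \item $\vt$ has a $\cJ$-invariant extension to $O^{2'}(\Aut(S))$;
  \item all admissible groups induce inner automorphisms, and $\vt_Q$ has an
   odd number of constituents, counted with multiplicity, in some
   $\Aut(Q)$-stable subset of $\Irr(Q)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Only (P3) needs comment. In case~(1), pull the given extension back to
$S\rtimes\langle u\rangle$. In case~(2), $u$ fixes a constituent of $\vt_Q$ of
odd multiplicity. Extend it to $Q\rtimes\langle u\rangle$ and induce to
$S\rtimes\langle u\rangle$. The result is $\Ga$-invariant and contains the
extensions of $\vt$ with odd total multiplicity, so $\Ga$ fixes one of them.
\end{proof}

\begin{prop}   \label{prop:spor}
 Theorems~{\rm\ref{thm:nonab}} and~{\rm\ref{thm:ab}} hold for $\fA_n$ with
 $n\ge7$, for ${}^2B_2(2^{2m+1})$, ${}^2G_2(3^{2m+1})$, ${}^2F_4(2)'$ and the
 sporadic groups. They also hold for the faithful blocks of the triple covers
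 of sporadic groups, $\fA_6$, $\fA_7$, $\PSU_4(3)$, $\mathrm{O}_7(3)$ and
 $G_2(3)$.
\end{prop}

\begin{proof}
Let $S=\fA_n$, and let $b$ lie under a block of $\fS_n$ of weight $w\ge2$. If
$w=2$, then $|Q|=4$. If $w\ge3$, choose a partition $\mu$ of $w$ labelling a
character $\chi_\mu$ of even degree. The partition in our block with
$2$-quotient $(\mu,\emptyset)$ is not self-conjugate. By the hook formula its
height $h$ satisfies $2^h=\chi_\mu(1)_2$. So Lemma~\ref{lem:single}(1) applies.

For the Suzuki groups $b$ is principal and $|\Out(S)|$ is odd. Here we use a
cuspidal unipotent character, which has even degree and values in
$\QQ(\sqrt{-1})$. The non-principal blocks of ${}^2G_2(3^{2m+1})$ have
$|Q|\le4$.

For the remaining groups we rely on the following facts from the published
character tables and block distributions \cite{Atl,La,MA,No}.
\begin{enumerate}[(i)]
 \item If $S$ is simple with non-abelian Sylow $2$-subgroups, then its
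  principal block contains a character of even degree that has a
  $\cJ$-invariant extension to $\Aut(S)$. There is no other block of maximal
  defect.
 \item If $|Z(S)|=3$ and $S/Z(S)\ne\fA_6,\fA_7$, then no automorphism inverting
  $Z(S)$ centralises a Sylow $2$-subgroup.
 \item If $b$ does not have maximal defect, then $|Q|\le4$, or $Q$ is dihedral
  of order~$8$ or semidihedral of order~$16$, with two exceptions. One is a
  block of $Co_3$ with $Q$ elementary abelian of order~$8$. The other is a
  block of $Ly$ with $|Q|=2^7$.
\end{enumerate}
The exceptional block of $Ly$ comes from the non-principal block of the
involution centraliser $2.\fA_{11}$. Its canonical character is linear of
order~$3$ and $\Out(Ly)=1$, so it has no admissible group. By~(ii), neither do
the faithful blocks of maximal defect of the triple covers, except possibly for
$3.\fA_6$ and $3.\fA_7$, where $Q\cong D_8$. Principal blocks are covered
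by~(i), apart from that of $J_1$, which is of type~(II)(c).

This leaves $Q\cong D_8$ or $SD_{16}$. Let $\langle v\rangle$ be the cyclic
maximal subgroup of $Q$. By \cite{Br,Ol}, exactly one $\vt\in\Irr(b)$ of height
one has zero $(v,f_v)$-part. Then $\{\vt\}$ is a packet, by its uniqueness and
Lemma~\ref{lem:ext1}.
\end{proof}

\subsection{Groups of Lie type in characteristic~2}

\begin{prop}   \label{prop:char2}
 Theorems~{\rm\ref{thm:nonab}} and~{\rm\ref{thm:ab}} hold for groups of Lie
 type in characteristic~$2$.
\end{prop}

\begin{proof}
We regard $\Sp_4(2)'$ and $G_2(2)'$ as groups in characteristic~$3$, and leave
aside the groups in Proposition~\ref{prop:spor}. Then $Q$ is a Sylow
$2$-subgroup \cite[Thm.~6.18]{CE}, and automorphisms centralising $Q$ are inner
\cite[Cor.~3.1.4]{GLS}. So $b$ is $\sigma$-invariant, hence principal by
\cite[Lemma~3.1]{MN}. We may thus take $S$ simple, and then $b$ contains all
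irreducible characters except the Steinberg character. If $Q$ is abelian, then
$S=\SL_2(2^m)$. Otherwise we apply Lemma~\ref{lem:single}(2).

If $S=\PSL_3(q)$ or $\PSU_3(q)$, let $\vt$ be the rational unipotent character
of degree $q^2\pm q$. Its value on transvections is $\pm q$. So $\vt_Q$
contains each of the $q-1$ non-linear irreducible characters of $Q$ once.

In all other cases the relative Weyl group has an irreducible character $\phi$
of odd degree other than the trivial and the sign character. The corresponding
principal series unipotent character $\vt$ is rational \cite[\S4.5]{GM}, and
$[\vt_Q,1_Q]=\phi(1)$. By \cite[Thm.~6.8]{Ma}, $\vt(1)$ is even unless possibly
$S=\Sp_{2n}(2)$ or $F_4(2)$. For $\Sp_{2n}(2)$, $n\ge3$, take the linear $\phi$
with $\vt(1)_2=2^{(n-1)^2-1}$, and for $F_4(2)$ take $\phi=\phi_{9,2}$.
\end{proof}

\subsection{Groups of Lie type in odd characteristic}
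Let $\bG$ be the quotient of a simple, simply connected group in odd
characteristic $r$ by the $2$-part of its centre. Let $F$ be a Frobenius
endomorphism for an $\mathbb F_q$-structure. We write $G=\bG^F$, $T=\bT^F$ and
so on, and assume that $S=O^{r'}(G)$. Then $G/S$ is an abelian $2$-group whose
characters correspond to the elements of $Z(\bG^*)^F$, and $\Aut(S)$ acts on
$G$. Fix a regular embedding $\bG\le\tilde\bG$. The index $|\tG:GZ(\tG)|$ is
odd, and so are the orders of the component groups of centralisers of
semisimple elements of $\bG^*$. We refer to \cite{DM,GM} for Deligne--Lusztig
theory.

For an $F$-stable maximal torus $\bT$ and $\xi\in\Irr(T)$, let $\rho(\xi)$ be
the sum of the regular characters in the rational Lusztig series of
$(\bT,\xi)$. It is the restriction of a regular character of $\tG$, so it has
an odd number of constituents.

\begin{lem}   \label{lem:regular}
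 There is a semisimple $\tilde s\in\tG^*$ of odd order such that the regular
 characters in $\cE_2(\tG,\tilde s)$ all lie in one block, and this block
 covers~$b$.
\end{lem}

\begin{proof}
Let $\ga$ be an element over $\sigma$ in an admissible group. It fixes some
character in $\Irr(b)$. Let $\chi\in\Irr(\tG)$ lie over this character, say
$\chi\in\cE(\tG,\tilde s\tilde t)$, where $\tilde s$ has odd order and
$\tilde t$ is a $2$-element commuting with it. Let $\psi$ be its Jordan
correspondent in $C=C_{\tG^*}(\tilde s\tilde t)$.

We claim that $\psi$ lies in the principal block of $C$. Otherwise, by
\cite[Thm.~21.14]{CE} and \cite{En}, $C$ has a factor of exceptional type,
necessarily just one, on which the Frobenius eigenvalue of $\psi$ involves a
non-trivial root of unity of order $3$ or~$5$. Such a unipotent character is
moved by $\sigma$ and fixed by all automorphisms \cite[\S4.5]{GM}. If $\bG$ has
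type $E_6$, then $\tilde s\tilde t$ is central, $\chi_S$ is such a character,
and we have a contradiction. In the other exceptional types we may take
$\tilde\bG=\bG$. Then $\chi^\ga$ is the product of $\chi$ with a linear
character. This is again impossible, because Jordan decomposition commutes with
such products, with automorphisms \cite[Thm.~3.1]{CS}, and with Galois
automorphisms \cite[Thm.~5.1]{SV}.

Let $\tilde\rho$ be the regular character in $\cE(\tG,\tilde s)$. The $2$-part
of its degree is minimal in the union of blocks $\cE_2(\tG,\tilde s)$, so it
has height zero. The truncations of $\tilde\rho$ and of the Steinberg character
$\St$ of $C$ to the elements of odd order are uniform. For an $F$-stable
maximal torus $\bT'$ containing $\tilde s\tilde t$, both
$[R_{\bT'}^{\tilde\bG}(\tilde s\tilde t),\tilde\rho]^0$ and
$[R_{\bT'}^{\bC}(1),\St]^0$ equal $\epsilon_{\bT'}/|T'|_2$, up to a sign that
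does not depend on $\bT'$. Hence
$$[\chi,\tilde\rho]^0=\pm[\psi,\St]^0.$$
Now $\St$ is real of odd degree, so it lies in the principal block. By
\cite[Cor.~3.25]{Na} the right-hand side is non-zero, and so $\chi$ lies in the
block of $\tilde\rho$. The same formula with $\psi=\St$ and arbitrary
$\tilde t$ puts all regular characters of $\cE_2(\tG,\tilde s)$ in that block.
\end{proof}

Let $s\in G^*$ be the image of $\tilde s$, and $\bH=C^\circ_{\bG^*}(s)$. As $s$
has odd order, so does the fundamental group of $[\bH,\bH]$. The regular
characters in $\cE(G,s)$ have height zero and restrict irreducibly to $S$. So
$b$ is also a block idempotent of $G$, and
$$|Q|=|H|_2/|G:S|.$$
Let $\delta=\pm1$ with $q\equiv\delta\pmod4$. Choose an $F$-stable maximal
torus $\bT^*\le\bH$ on which $F$ acts as $\delta q\varphi$, where $\varphi$
stabilises a positive system of roots of $\bH$. Let $(\bT,\xi_s)$ be dual to
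$(\bT^*,s)$. Let $\Phi_s$ be the set of roots of $\bG$ dual to the roots of
$\bH$, and let $U$ be the Sylow $2$-subgroup of $T\cap S$. For $\xi\in\Irr(T)$
with $2'$-part $\xi_s$, let $\cP_\xi$ be the set of constituents of
$\rho(\xi)_S$ in $b$. It is non-empty by Lemma~\ref{lem:regular}, and it
satisfies~(P1) because it is the intersection of a $\tG$-orbit with a block.

Part (a) of the next lemma is a standard argument, compare \cite[\S2]{KM}.

\begin{lem}   \label{lem:pair}
 \begin{enumerate}[\rm(a)]
  \item For $R\le U$ and $\bC=C^\circ_\bG(R)$, some block $c$ of $C$ contains a
   constituent of $R_\bT^\bC(\xi_s)$ and satisfies $\Br_R(b)c=c$.
  \item There is a $b$-Brauer pair $(U,f_U)$ such that each element of
   $\Aut(S)\times\cJ$ stabilising it fixes $(\bT,\xi_s)$ after multiplication
   by a suitable element of $C_G(U)$.
  \item Each $\cP_\xi$ satisfies {\rm(P2)}.
 \end{enumerate}
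\end{lem}

\begin{proof}
(a) Let $\chi\in\Irr(G)$ be a constituent of $\rho(\xi_s)$ lying in $b$, and
let $v\in R$. Then ${}^*R_\bT^\bG(\chi)$ involves $\xi_s$, and it only involves
characters of odd order. By the character formula, the function
$y\mapsto\chi(vy)$ on the elements of odd order of $C^\circ_\bG(v)^F$ therefore
has non-zero inner product with the Deligne--Lusztig character of
$(\bT,\xi_s)$. The second main theorem gives the claim for $\langle v\rangle$;
here we use that $C_\bG(v)/C_\bG^\circ(v)$ is a $2$-group. Now repeat the
argument inside $C^\circ_\bG(v)$, with the constituent just found and the next
generator of~$R$.

(b) For $\alpha\in\Phi_s$ let $y$ be the sum of the $\varphi$-orbit of
$\alpha^\vee$, and let $i\in\overline{\mathbb F}_q^\times$ have order~$4$. Then
$y(i)\in U$ and $\langle\alpha,y\rangle\in\{1,2\}$. So no root in $\Phi_s$ is a
root of $\bL=C^\circ_\bG(U)$. Consequently the rational series of
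$(\bT,\xi_s)$ in $\bL$ contains just one $L$-class of pairs. Take $c$ as
in~(a) for $R=U$, and a block $f_U$ of $C_S(U)$ with $f_Uc\ne0$. An element
stabilising $(U,f_U)$ sends $c$ to a $C_G(U)$-conjugate. After adjusting it by
$C_G(U)$ it fixes $c$, hence the series of $(\bT,\xi_s)$ in $\bL$ by
\cite[Thm.~9.12]{CE}, and hence the $L$-class of this pair.

(c) Let $\ga$ lie in an admissible group. After conjugation we have
$(U,f_U)\le(Q,f)$, so $\ga$ centralises $U$ and fixes $f_U$. By~(b), some
element of $G\ga$ centralises $U$ and fixes $(\bT,\xi_s)$. It then fixes $\xi$
up to a character of $T/(T\cap S)\cong G/S$. So $\ga$ fixes $\rho(\xi)_S$.
\end{proof}

\begin{prop}   \label{prop:torus}
 If $\bH$ is a torus, then $Q$ is abelian and $b$ is of type {\rm(I)}.
\end{prop}

\begin{proof}
Comparing orders, we may take $(Q,f)=(U,f_U)$. Let $n\in N_S(U,f_U)$ satisfy
$\omega(n,y)=1$ for all $y\in C_{\tG}(U,f_U)$. Then $n$ fixes all irreducible
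characters of $C_{\tG}(U)$ over the canonical character, and so all blocks
covering $f_U$. We now argue as in Lemma~\ref{lem:pair}(b), but in
$\tilde\bG$. This shows that some element of $nC_{\tG}(U)$ fixes a pair
$(\tilde\bT,\tilde\xi_s)$ extending $(\bT,\xi_s)$. As $\tilde\bG$ has connected
centre and $\Phi_s=\emptyset$, that element lies in $\tilde T$. So $n$
centralises $U$. Thus $\omega$ embeds $E$ into the dual of a group of outer
diagonal automorphisms. The odd part of such a group is cyclic, so $E$ is
cyclic and $Y=\hat E$.
\end{proof}

From now on $\bH$ is not a torus. Consider an $F$-orbit of simple factors of
$\bH$, of length $k$ say. The highest roots of these factors define a subgroup
$\SL_2(q^k)\le H$, which meets $T^*$ in a cyclic group of order
$q^k-\delta^k$. Let $t$ generate the Sylow $2$-subgroup of this cyclic group,
and let $z$ be its involution. Then $t$ has order at least~$4$. We call the
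orbit \emph{special} if the factors have type $A_1$ and $z\in Z(\bG^*)$.

Characters labelled by $2$-elements that are not $2$-central were the main tool
in \cite[\S2.4]{MN}, and we use them in the same spirit.

\begin{prop}   \label{prop:generic}
 If the orbit is not special and $\xi$ is dual to $st$, then $\cP_\xi$ is a
 packet of characters of positive height.
\end{prop}

\begin{proof}
Say that a $2$-element of $\bH$ is \emph{of root type} if it is a product of
elements $\beta^\vee(\zeta)$ with $\zeta^2\ne1$, for long roots $\beta$ of
distinct simple factors, taken with respect to any maximal torus. So $t$ is of
root type. We claim:
\begin{equation}   \label{eq:root}
 \text{if $y\in Z(\bG^*)^F$ and $ty$ is of root type, then $y=1$.}
\end{equation}
Indeed, $y$ is a $2$-element of $[\bH,\bH]$, so we may compute in the simply
connected cover of this group. Suppose that $y$ has a component $y_j\ne1$ in
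some factor. Then the components $t_j$ and $t_jy_j$ are both of the form
$\beta^\vee(\zeta)$ with $\zeta^2\ne1$. Assume that the factor is not of type
$A_1$, and take a minuscule module on which $y_j$ acts by a scalar $\nu\ne1$.
On this module both elements have a set of eigenvalues of the form
$\{1,\zeta,\zeta^{-1}\}$. Multiplying the three eigenvalues gives $\nu^3=1$,
which is absurd. So our factors have type $A_1$, and $y=z$ because $y$ is
$F$-fixed. This is excluded, and \eqref{eq:root} follows.

By \eqref{eq:root}, $st$ is not conjugate to $sty$ for $1\ne y\in Z(\bG^*)^F$.
So the constituents of $\rho(\xi)$ stay irreducible on $S$, and $|\cP_\xi|$ is
odd. Since $t\ne t^{-1}$ and these elements are $H$-conjugate, $|H:C_H(t)|$ is
even. By the degree formula, the characters in $\cP_\xi$ have positive height.

It remains to prove (P3). Let $u$ and $\Ga$ fix $\vt\in\cP_\xi$, and let $\rho$
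be the constituent of $\rho(\xi)$ extending $\vt$. An element of
$\langle u\rangle\times\Ga$ multiplies $\rho$ by a character of $G/S$, and so
moves it to the series of $sty$ for some $y\in Z(\bG^*)^F$. We claim that
$y=1$. We may assume $Z(\bG^*)\ne1$, so that there are no exceptional graph
automorphisms. Then the $2$-part of the new label is again of root type, and
\eqref{eq:root} applies. Thus $u$ and $\Ga$ fix~$\rho$.

Consider the pairs $(W,\psi)$, with $W$ a Sylow $r$-subgroup of $G$ and $\psi$
a regular linear character of $W$, such that $\rho$ occurs in the
Gelfand--Graev character $\psi^G$. Their $G$-classes are permuted transitively
by a subgroup of $\tG/GZ(\tG)$, so their number is odd. Hence
$\langle u\rangle\times\Ga$ fixes one of them. Put $X=G\rtimes\langle u\rangle$
and let $K$ be the stabiliser in $X$ of a pair $(W,\psi)$ in that class. Then
$X=GK$ and $K\cap G=W\times Z(G)$ has odd order. The product of $\psi$ with the
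central character of $\rho$ has a unique extension $\hat\psi$ to $K$ of odd
order. By this uniqueness, $\hat\psi^X$ is $\Ga$-invariant. As $\psi^G$ is
multiplicity-free, $\hat\psi^X$ contains exactly one extension of $\rho$. That
extension is $\Ga$-invariant, and we restrict it to
$S\rtimes\langle u\rangle$.
\end{proof}

\begin{prop}   \label{prop:special}
 If all orbits are special, then either $b$ has a packet of characters of
 height one, or $Q$ is abelian and $|[Q,E]|\le4$.
\end{prop}

\begin{proof}
There is only one orbit. Otherwise $Z(\bG^*)$ contains two independent
involutions $z$, so $\bG^*$ is a spin group, and one of them acts as $-1$ on the
natural module. The corresponding factors then come from subgroups
$\operatorname{GL}_2$ whose supports fill that module, which leaves no room for
a further factor.

As $Z(\bH)/Z^\circ(\bH)$ is a $2$-group, $s$ lies in $Z^\circ(\bH)$. So $\bH$
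is a Levi subgroup. Let $\bM\ge\bT$ be the dual Levi subgroup, let $K\le S$ be
the image of $\SL_2(q^k)$ in $M$, and let $v$ generate the Sylow $2$-subgroup
of $K\cap T$. The group $N_G(\bT,\xi_s)/T$ has a normal Sylow $2$-subgroup
$\langle w\rangle$ of order~$2$, where $w\in K$ inverts $v$. Also,
$|Q|=2|U|$.

First suppose that $v$ has order at least~$4$. Choose $\xi$ such that $\xi(v)$
has order~$4$. Then the $2$-part of $\xi$ is not fixed by $w$, even modulo
characters of $G/S$. So $\rho(\xi)=\pm R_\bT^\bG(\xi)$, its constituents stay
irreducible on $S$, and $\cP_\xi$ consists of an odd number of characters of
height one.

To prove (P3), let $u$ and $\Ga$ fix $\vt\in\cP_\xi$, and put
$X=S\rtimes\langle u\rangle$ and $\bC=C_\bG^\circ(v)$. No root in $\Phi_s$ is
trivial on $v$, and $w\notin\bC$. So the series of $(\bT,\xi_s)$ in $\bC$
contains one class of pairs, and its characters are permuted transitively by
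the group $\tilde T/TZ(\tG)$ of odd order. By Lemma~\ref{lem:pair}(a), the
number of blocks $c$ of $C$ that meet this series and satisfy $\Br_v(b)c=c$ is
odd. Each of them is also a block of $C\cap S$, because $\xi_s$ has odd order.

The group $H$ has two classes of maximal tori, and they have different orders.
Hence $X=S\,N_X(\bT,\xi_s)$. A Sylow $2$-subgroup of $N_X(\bT,\xi_s)$
normalises $\langle v\rangle$, covers $X/S$, contains an element of $S$
inverting $v$, and fixes one of the blocks $c$. By the character formula, the
component in $c$ of $y\mapsto R_\bT^\bG(\xi)(vy)$ is a multiple of
$$\sum_{n\in N_G(\bT,\xi_s)/T}\xi^n(v),$$
hence of $\xi(v)+\xi(v)^{-1}=0$. So Lemma~\ref{lem:ext1} applies, with the
block of $C_S(v)$ covering $c$. Thus some $\vt'\in\cP_\xi$ has a
$\Ga$-invariant extension to $X$.

By Glauberman's lemma, $\vt=(\vt')^y$ for a diagonal automorphism $y$ whose
image in $\Out(S)$ has odd order and commutes with $u$ and $\Ga$. Pass to the
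central quotient of $S$ on which $b$ is faithful, so that $u$ centralises
$Z(S)$. As $|Z(S)|$ is odd, any automorphism of $S$ commuting with $u$ in
$\Out(S)$ extends uniquely to an automorphism of $X$ that is trivial on $X/S$.
So $y$ extends to $X$, and it commutes there with $\Ga$ modulo inner
automorphisms. Hence $\vt$ has a $\Ga$-invariant extension as well.

Now suppose that $v$ has order~$2$. Then $q^k-\delta^k\equiv4\pmod8$, so $k$ is
odd. Let $\alpha\in\Phi_s$. The quadratic character of the cyclic group
$\alpha(T)$ is dual to $z\in Z(\bG^*)$, so it is trivial on $U$. Therefore
$U=\langle v\rangle\times(U\cap\ker\alpha)$, and $w$ centralises $U$. Take
$(U,f_U)\le(Q,f)$. By Lemma~\ref{lem:pair}(b), $Q$ acts on $U$ through
$\langle w\rangle$. As $|Q:U|=2$, the group $Q$ is abelian.

If $\bG$ has type $A_{n-1}$, then $n=2k$ because $z$ is central, and we find
$|Q|=4$. Type $E_6$ does not occur. In the remaining types
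$C_{\bG^*}(s)=\bH$. By \cite[Thm.~7.7]{BDR}, the block $b$ of $G$ then has the
same fusion system as some block of $M$. Now $M/K$ is abelian, and
$K\cong\PSL_2(q^k)$ has Sylow $2$-subgroups of order~$4$. So the hyperfocal
subgroup, which contains $[Q,E]$, has order at most~$4$.
\end{proof}

By \cite{KM}, a packet of characters of positive height can only exist if $Q$
is non-abelian. So the propositions above prove Theorems~\ref{thm:nonab}
and~\ref{thm:ab} for all quasi-simple groups.

\section{Normal subgroups}   \label{sec:normal}

\begin{lem}   \label{lem:up}
 Let $\Ga$ be admissible for $B$ and adapted to $N\unlhd G$, and let $b$ be the
 only block of $N$ covered by $B$. Suppose that $X=ND$ has odd index in $G$.
 Let $\vt\in\Irr(b)$ with $|G_\vt:X_\vt|$ odd, and let $\eta\in\Irr(X|\vt)$
 have least degree.
 \begin{enumerate}[\rm(a)]
  \item If $\Ga$ fixes $\eta$, then it fixes a character in $\Irr(B|\vt)$ of
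   the same height as~$\eta$.
  \item If $\Ga$ fixes $\vt$ and its extensions to $N\langle u\rangle$ for all
   $u\in D_\vt$, then $\Ga$ fixes~$\eta$.
 \end{enumerate}
\end{lem}

\begin{proof}
By Clifford theory, $\eta(1)_2$ divides all degrees in $\Irr(G|\vt)$. As an
$(N,N)$-bimodule, $\cO Gb$ is the direct sum of the $|G:N|$ indecomposable
bimodules $g\cO Nb$. So $\cO GB$ is isomorphic to a sum of some of them, say
of $k$. Hence the truncation to $N$ of the idempotent $B$ acts as the scalar
$k/|G:N|$ in every irreducible representation in $b$. This scalar is a unit in
$\ZZ_{(2)}$, since the ranks of $\cO GB$ and $\cO Nb$ have $2$-parts
$|G|_2^2/|D|$ and $|N|_2^2/|D\cap N|$ by \cite[Thm.~3.28]{Na}. The truncations
of $B$ to $X$ and to $N$ agree, as $B$ is supported on elements of odd order.
So the component of $\eta^G$ in $B$ has degree $\eta^G(1)k/|G:N|$, whose
$2$-part is $\eta(1)_2$. Now (a) follows from Lemma~\ref{lem:fix}.

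In (b), the Clifford correspondent of $\eta$ restricts to each
$N\langle u\rangle$, $u\in D_\vt$, as a sum of extensions of $\vt$. These
subgroups cover $X_\vt$.
\end{proof}

Next we need the reduction of a character triple to a central one, in a form
compatible with operator groups. See \cite{NSV} for a general study of
character triples with Galois action.

\begin{lem}   \label{lem:triple}
 Let $\Ga$ be an operator group on $G$, let $N\unlhd G$ be $\Ga$-stable, and
 let $\vt\in\Irr(N)$ be $G$-invariant. Suppose that $\vt$ has a $\Ga$-invariant
 extension $\eta$ to a $\Ga$-stable subgroup of odd index $m$.
 \begin{enumerate}[\rm(a)]
  \item There is an isomorphism $\chi\mapsto\chi^*$ from $(G,N,\vt)$ to a
   character triple $(G^*,Z^*,\la)$, with $Z^*$ central of order $m$ and $\la$
   faithful. It is equivariant for an operator group $\Ga^*$ on $G^*$ that maps
   onto $\Ga$.
  \item For $N\le H\le G$, the characters in one block of $H^*$ over $\la$
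   correspond to characters in one block of $H$.
  \item If $\Ga$ acts trivially on $G/N$ and its image in $\cJ$ contains
   $\sigma$, then $\vt$ has a $\Ga$-invariant extension to $G$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $e_\vt$ be the central idempotent of $\vt$, and let $\cC$ be the
centraliser of $\overline\QQ Ne_\vt$ in $\overline\QQ Ge_\vt$. Then
$\overline\QQ Ge_\vt=\overline\QQ Ne_\vt\otimes\cC$, and $\cC$ is a twisted
group algebra of $G/N$. The group $\hat\Ga$ of pairs consisting of an element
of $\Ga$ and an extension of its Galois part to $\overline\QQ$ acts
semilinearly on $\cC$.

The character $\eta^G$ corresponds to a $\cC$-module of dimension $m$ whose
isomorphism class is $\hat\Ga$-stable. Let $G^*$ be the group of homogeneous
units of $\cC$ with determinant~$1$ on this module. It is a $\hat\Ga$-stable
central extension of $G/N$ by the group $Z^*$ of $m$th roots of unity. With
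$\la$ the inclusion of $Z^*$, we have $\cC\cong\overline\QQ G^*e_\la$. This
gives~(a), with $\Ga^*$ a Sylow $2$-subgroup of the image of $\hat\Ga$ in
$\Aut(G^*)\times\Ga$.

For $g\in G$ write $ge_\vt=P(g)c_{gN}$ with $P(g)\in\overline\QQ Ne_\vt$ and
$c_{gN}\in G^*$. The $P(g)$ generate a finite group. Let $\sum a_gg$ be a block
idempotent of $H$. Its product with $e_\vt$ lies in $\cC$, and the coefficient
of $c_{hN}$ in it is the scalar $\sum_{g\in hN}a_gP(g)$. This scalar is
integral at our prime above~$2$. So the product is a sum of block idempotents
of $H^*$, which proves~(b).

In (c), $\Ga^*$ centralises $G^*/Z^*$ and $C_{Z^*}(\Ga^*)=1$. By coprime
action, $G^*=Z^*\times C_{G^*}(\Ga^*)$. So $\la$ has an invariant extension.
\end{proof}

\section{Proof of Theorems A and B}   \label{sec:proof}

We first prove Theorem~B, in the following form.

\begin{thm}   \label{thm:B}
 Let $B$ be a block of $G$ with non-abelian defect group $D$. Then every
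 admissible group $\Ga$ fixes a character of positive height in $\Irr(B)$.
\end{thm}

\begin{proof}
Let $Z$ be the $2'$-part of $Z(G)$. Take a counterexample with $|G:Z|$ minimal
and, subject to this, with $|G|$ minimal.
\medskip

\noindent\emph{Step 1. If $N\unlhd G$ is $\Ga$-stable, then $B$ covers only one
block of $N$. Moreover, $G=O^{2'}(G)$.}

The $D$-stable blocks $b$ of $N$ with $e\Br_D(b)\ne0$ form one $C_G(D)$-orbit.
So, adjusting $\Ga$ as in Section~\ref{sec:blocks}, we may assume that it fixes
one of them. Then $(D,e\Br_D(b))$ is a maximal pair of the Fong--Reynolds
correspondent of $B$ in $G_b$, and $\Ga$ is admissible for that block. The
correspondence is equivariant and preserves heights \cite[Thm.~9.14]{Na}, so
$G_b=G$. If $N=O^{2'}(G)<G$, we adapt $\Ga$ to $N$ and get a contradiction from
minimality and Lemma~\ref{lem:up}(a).
\medskip

\noindent\emph{Step 2. Let $N\unlhd G$ be $\Ga$-stable. If $B$ covers a block
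of defect zero of $N$, then $N\le Z$. If $N$ is a non-trivial $2$-group, then
$D/N$ is abelian.}

Assume the contrary. In the first case, replace $N$ by $NZ$ and let $\vt$ be
the character in the covered block. Let $P$ be a $\Ga$-stable Sylow
$2$-subgroup of $G$. The characters of height zero in the block of $NP$ over
$\vt$ are the extensions of $\vt$. By Lemma~\ref{lem:s}, exactly one extension
$\eta$ has $\det s_\eta=1$, and it is $\Ga$-invariant. So
Lemma~\ref{lem:triple} applies. In the second case put $\vt=1_N$ and
$G^*=G/N$.

In both cases let $D^*\cong DN/N$ be the Sylow $2$-subgroup of $(DN)^*$, which
is non-abelian. Define $H\le G$ by $H^*=D^*C_{G^*}(D^*)$. Then
$H\ge DC_G(D)$, and the block $e^H$ has defect group $D$ and induces to $B$. By
Corollary~\ref{cor:ht0} it contains a $\Ga$-invariant character $\psi$ of
height zero over $\vt$. By Lemma~\ref{lem:triple}(b), all degrees in the block
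$c$ of $\psi^*$ are divisible by $\psi^*(1)_2=|H^*:D^*|_2$. So $c$ has defect
group $D^*$.

Let $B^*=c^{G^*}$. By \cite[Cor.~6.4]{Na}, $B$ is the only block in which the
component of $\psi^G$ has degree with $2$-part $\psi^G(1)_2$. The same holds
for $B^*$ and $(\psi^*)^{G^*}$. Hence $\Irr(B^*)$ corresponds to a subset of
$\Irr(B)$. Comparing degrees, we see that $B^*$ has defect group $D^*$ and that
heights are preserved. Since $\Ga^*$ centralises $D^*$ and fixes $c$, we have a
smaller counterexample.
\medskip

\noindent\emph{Step 3. We have $O_2(G)=1$.}

Let $V\le O_2(G)$ be a minimal normal subgroup of $G$. It lies in $D$, so it is
centralised by $\Ga$, and $D'\le V$ by Step~2.

Suppose that $V$ is central, so that $V=D'$ has order~$2$. Let
$1\ne\la\in\Irr(V)$, and let $\psi\in\Irr(D|\la)$ have least degree $2^h>1$. If
$\chi\in\Irr(B|\la)$, then $s_\chi$ is a combination of characters over $\la$.
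So $\chi$ has height at least $h$ by Lemma~\ref{lem:s}(b). Now
Lemma~\ref{lem:fix} applied to $\psi^\natural*x_B$ gives a contradiction.

So $N=C_G(V)<G$, and $\Ga$ acts trivially on $G/N$. Let $b$ be the block of $N$
covered by $B$. Then $B$ is the only block covering $b$, and so $|G:ND|$ is odd
\cite[Cor.~9.21 and Thm.~9.17]{Na}. The block $b$ dominates a unique block
$\bar b$ of $N/V$ \cite[Thm.~9.10]{Na}. The block of $ND/V$ covering $\bar b$
has the abelian defect group $D/V$. By \cite{KM}, $ND$ therefore acts trivially
on $\Irr(\bar b)$, and then so does $G=O^{2'}(G)$.

Adapt $\Ga$ to $N$. By Corollary~\ref{cor:ht0}, some $\vt\in\Irr(\bar b)$ has a
$\Ga$-invariant extension to $ND$. By Lemma~\ref{lem:triple}(c) it has one to
$G$. Multiplying this extension by the $\cJ$-invariant irreducible characters
of $G/N$, we see that they all have odd degree. By~(IM) and Step~1, $G/N$ is a
$2$-group. As it acts faithfully and irreducibly on $V$, it is trivial, a
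contradiction.
\medskip

By Steps 2 and 3, the generalised Fitting subgroup is $N=ZS_1\cdots S_n$, where
the components $S_i$ have centres of odd order and $C_G(N)=Z$. The block $b$ of
$N$ under $B$ has defect group $Q=D\cap N=Q_1\times\cdots\times Q_n$, where
$Q_i\ne1$ is a defect group of the covered block $b_i$ of $S_i$. We adapt $\Ga$
to $N$ and identify $\Irr(b)$ with $\prod_i\Irr(b_i)$. Then $\Ga$ stabilises
each $S_i$ and is admissible for $b_i$.
\medskip

\noindent\emph{Step 4. The index $|G:ND|$ is odd and $Q$ is abelian.}

The subgroup $C=NC_G(Q)$ is normal and $\Ga$-stable. It normalises each $S_i$,
so $C/N$ is solvable by the Schreier conjecture. By Step~1, $D$ covers every
$2$-factor in a characteristic series of $C/N$ with factors of prime power
order. Since $C_G(Q)\le C$, no other block of $G$ covers the block of $C$ under
$B$ \cite[Thm.~9.19 and Lemma~9.20]{Na}, so $|G:CD|$ is odd. Thus $|G:ND|$ is
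odd. By Corollary~\ref{cor:ht0}, some $\vt^0\in\Irr(b)$ of height zero has a
$\Ga$-invariant extension to $ND$.

Suppose that $Q_1$ is non-abelian, and let $S_1,\dots,S_m$ be the
$G$-conjugates of $S_1$. Take a packet $\cP_1$ from Theorem~\ref{thm:nonab} and
$G$-conjugates $\cP_i\subseteq\Irr(b_i)$ of it. The $G$-conjugates of
$\cP=\cP_1\times\cdots\times\cP_m$ are pairwise equal or disjoint, and they are
all $\Ga$-stable. Replacing $\cP$ by one of them, we may assume that
$|G_\cP:ND_\cP|$ is odd. The $2$-group $D_\cP\times\Ga$ fixes some
$(\vt_1,\dots,\vt_m)\in\cP$. Complete it to $\vt\in\Irr(b)$ by taking for
$\vt_i$, $i>m$, the components of $\vt^0$. Then $\vt$ has positive height,
$G_\vt\le G_\cP$ and $D_\vt=D_\cP$.

Let $u\in D_\vt$, and let $S_i$ lie in a $\langle u\rangle$-orbit of length
$k$. As $\Ga$ fixes $f_{Q\langle u^k\rangle}$, it is $u^k$-admissible for
$b_i$. So it fixes the extensions of $\vt_i$ to $S_i\rtimes\langle u^k\rangle$,
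by (P3) if $i\le m$ and by Corollary~\ref{cor:ext0} otherwise. Apply tensor
induction along each orbit and take the product over all orbits. This gives a
$\Ga$-invariant extension of $\vt$ to
$(Z\times S_1\times\cdots\times S_n)\rtimes\langle u\rangle$. Hence $\Ga$ fixes
all extensions of $\vt$ to this group, and so those to its quotient
$N\langle u\rangle$. Now Lemma~\ref{lem:up} gives a contradiction.
\medskip

\noindent\emph{Step 5. The group $D/Q$ is abelian.}

By Lemma~\ref{lem:up}(a), $\Ga$ fixes some $\chi\in\Irr(B|\vt^0)$ of height
zero. Let $\psi$ be its Clifford correspondent in $T=G_{\vt^0}$, and apply
Lemma~\ref{lem:triple} to $(T,N,\vt^0)$. Then $\psi^*$ has odd degree, so its
block $B^*$ has a Sylow $2$-subgroup $D^*\cong D/Q$ as defect group. The number
of $B^*$-pairs $(D^*,e^*)$ is odd, so $\Ga^*$ fixes one and is admissible. The
characters in $B^*$ correspond to characters in the block of $\psi$. These
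induce to irreducible characters in $B$ \cite[Cor.~6.2]{Na}, and heights are
preserved. By minimality, $D^*$ is abelian.
\medskip

Let $M/N=O_{2'}(G/N)$. By Walter's theorem \cite{Wa} and Step~1, $G/M$ is the
direct product of an abelian $2$-group $A$ and of non-abelian simple groups.
The subgroup $C_0=NC_G(Q,f_Q)$ is normal in $G=NN_G(Q,f_Q)$, and $C_0/N$ is
solvable. So its image in $G/M$ lies in $A$. Put
$$N^+=C_0\cap M,$$
and let $b^+$ be the block of $N^+$ under $B$. Then $|N^+:N|$ is odd and
$C_0/N^+$ is a $2$-group. As $G[b]\le C_0$, the idempotent $B$ lies in
$\cO N^+$ by~(D1). So $B$ is the only block covering $b^+$.

Adapt $\Ga$ to both $N$ and $N^+$. We obtain a maximal $b^+$-pair $(Q,f_Q^+)$
that is fixed by $D$ and $\Ga$, with $f_Q^+$ covering $f_Q$. Since $\Ga$
centralises $Q$ and fixes $f_Q$, it acts trivially on $G/C_0$. Hence it acts
trivially on the simple factors of $G/M$. It also centralises $A\le DM/M$. So
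\emph{$\Ga$ acts trivially on $G/N^+$}.

All characters in $b^+$ have height zero by \cite{KM}. So
Corollary~\ref{cor:ext0} and Lemma~\ref{lem:up} show:
\begin{equation}   \label{eq:ext}
 \parbox{0.82\textwidth}{if $\Ga$ fixes $\vt\in\Irr(b^+)$ and
 $|G_\vt:N^+D_\vt|$ is odd, then $\vt$ has a $\Ga$-invariant extension to
 $N^+D$.}
\end{equation}

\noindent\emph{Step 6. We have $G=N^+D$.}

Let $E_i$, $Y_i$ and $\cS_i$ be attached to $b_i$ as in
Proposition~\ref{prop:ab}(a), with the $\cS_i$ chosen so that $G$ permutes
them. Then $E=\prod E_i$ is the inertial quotient of $b$, and
$Y=\prod Y_i\le\hat E$ acts regularly on $\cS=\prod\cS_i$. Through $\omega$ we
identify $N^+/N^+[b]$ with a subgroup $Y_0\le Y$. By (D1) and~(D2), exactly one
character of $b^+$ lies over each regular $Y_0$-orbit in $\Irr(b)$. Let
$\cS_{\rm I}$ be the product of the $\cS_i$ with $b_i$ of type~(I). We get
embeddings
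\begin{equation}   \label{eq:emb}
 \cS/Y_0\ \subseteq\ (\cS_{\rm I}/Y_0)\times
 \prod_{b_i\text{ of type (II)}}\Irr(b_i)\ \subseteq\ \Irr(b^+)
\end{equation}
that are equivariant under $G$ and $\Ga$.

Since $\Ga$ centralises $E$, it acts on $Y$ through its Galois part. So each
element of $\Ga$ acts as $\pm1$ on each Sylow subgroup of $Y$, and elements
over $\sigma$ invert $Y$. As $|Y|$ is odd, $\Ga$ has exactly one fixed point
$\mu$ in $\cS/Y_0$. The actions of $G$ and $\Ga$ on $\Irr(b^+)$ commute, so
$\mu$ is $G$-invariant. By \eqref{eq:ext} and Lemma~\ref{lem:triple}(c), $\mu$
has a $\Ga$-invariant extension to $G$. As in Step~3, (IM) now shows that
$G/N^+$ is a $2$-group.
\medskip

\noindent\emph{Step 7. The inertial quotient $E^+$ of $b^+$ is the annihilator
of $Y_0$ in $E$.}

Put $C^+=C_{N^+}(Q)$ and $C_1=C^+\cap N^+[b]$. Then $C^+$ stabilises $f_Q$, and
$C^+/C_1\cong Y_0$. Let $\theta^+\in\Irr(C^+)$ be the canonical character of
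$f_Q^+$. The constituents of $\theta^+_{C_1}$ are canonical characters of the
one block of $N^+[b]$ under $B$, so they are conjugate under $N_N(Q,f_Q)$. This
group fixes each of them, by the definition of $N^+[b]$. So there is only one
constituent~$\theta_1$.

The obstruction to extending $\theta_1$ to $C^+$ is a $\Ga$-equivariant
alternating form on $Y_0$, with values in the roots of unity of odd order. An
element of $\Ga$ over $\sigma$ inverts both $Y_0$ and these values. So the form
is trivial, and $\theta^+$ extends $\theta_1$. Conjugation by
$n\in N_N(Q,f_Q)$ multiplies $\theta^+$ by $\omega(n,\cdot)$. The claim now
follows from Gallagher's theorem.
\medskip

\noindent\emph{Step 8. The group $D$ fixes each $E^+$-orbit on $\Irr(Q)$, and
$D'\le R:=[Q,E^+]$.}

By Step~6 and \eqref{eq:ext}, every $\Ga$-invariant character in $\Irr(b^+)$
extends to $G$. Let $\la$ be the sum of an $E^+$-orbit on $\Irr(Q)$, and let
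$d\in D$. The generalised character
$$x=(\la-\la^d)*x_{b^+}=\la*x_{b^+}-(\la*x_{b^+})^d$$
is $\Ga$-invariant and has no $\Ga$-invariant constituent. So
$s_x\in2\ZZ_{(2)}\Irr(Q)$ by Lemma~\ref{lem:s}(d). On the other hand, $s_x$ is
the product of $\la-\la^d$ with a unit. Hence $\la=\la^d$.

Now let $\la\in\Irr(Q/R)$. Then $\mu$ and $\la*\mu$ are $\Ga$-invariant, so
they extend to characters $\eta,\eta'\in\Irr(B)$. For $v\in Q$, the block $e_v$
is the sum of the $C_G(v)$-conjugates of $f_v^+$. So the $(v,e_v)$-part of
$\eta'$ is $\la(v)$ times that of $\eta$, and $s_{\eta'}=\la s_\eta$ on $Q$.
Taking determinants, we see that an odd power of $\la$ extends to $D$. As
$D'\le Q$, this gives $D'\le R$.
\medskip

\noindent\emph{Step 9. The group $D_0=C_D(Q)$ equals $QZ(D)$.}

By Step~5, $M_0=N^+D_0$ is normal in $G$. Its block under $B$ has defect group
$D_0$, with a maximal pair $(D_0,e_0)\ge(Q,f_Q^+)$ that is fixed by $D$ and
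$\Ga$. Let $K$ be a Hall $2'$-subgroup of the group of automorphisms of $D_0$
induced by $N_{M_0}(D_0,e_0)$. By the Frattini argument $K$ induces $E^+$ on
$Q$, and it centralises $D_0/Q$. So $D_0=R\times C_{D_0}(K)$, which is abelian
by Step~8. Then $K$ is the whole inertial quotient, so it is normalised by $D$.
Hence $[C_{D_0}(K),D]\le C_{D_0}(K)\cap R=1$, as required.
\medskip

\noindent\emph{Step 10. The final contradiction.}

By Step~9, $D_0$ is abelian, so $D_0<D$. By \cite{KM}, all characters in
$\Irr(b^+)$ extend to $M_0$. Let $I/D_0$ be the subgroup generated by the
involutions of the abelian group $D/D_0$. By Step~8, $D$ normalises each $S_i$.
Consider the following non-trivial characters of $I/D_0$:
\begin{enumerate}[(1)]
 \item those whose eigenspace in $Y/Y_0$ is non-trivial; and
 \item those with kernel $C_I(Q_i)/D_0$, where $b_i$ is of type (II).
\end{enumerate}
Let $u\in I$ lie in all of their kernels. By Proposition~\ref{prop:ab}(b), $u$
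centralises $Q_i$, and hence $E_i$, for each $b_i$ of type (II). By Step~7,
$E^+$ is the direct product of these $E_i$ with the dual group of $Y/Y_0$. So
$u$ centralises $E^+$. It also has a fixed point in each $E^+$-orbit on
$\Irr(Q)$, by Step~8. Hence it acts trivially on $\Irr(Q)$, that is,
$u\in D_0$. So we can choose a basis $\eps_1,\dots,\eps_l$ of $\Irr(I/D_0)$
among the characters in (1) and~(2).

Identify $\cS_{\rm I}/Y_0$ with $Y/Y_0$ by means of its $\Ga$-fixed point. We
define $\vt\in\Irr(b^+)$ by its coordinates in \eqref{eq:emb}. For each
$\eps_j$ from~(1) choose an element of prime order in its eigenspace, and take
the product of these elements as the first coordinate. For each of the other
$\eps_j$ choose one index $i$ as in~(2), and put the character from
Proposition~\ref{prop:ab}(b) in position~$i$. In the remaining positions put
the unique element of $\cS_i$. As the $\eps_j$ form a basis, the stabiliser of
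$\vt$ in $I$ is $D_0$, and the $I$-orbit of $\vt$ is $\Ga$-stable. In
particular $G_\vt=M_0$.

Let $\eta\in\Irr(M_0)$ extend $\vt$, and let $\ga\in\Ga$. Then
$\eta^\ga=\nu\eta^d$ for some $d\in I$ and some $\nu\in\Irr(M_0/N^+)$. By
Lemma~\ref{lem:s} we have $s_\eta=\nu_{D_0}(s_\eta)^d$, and $s_\eta$ has no
zeros. So $\nu$ is trivial on $Z(D)$, and $\nu=1$ by Step~9. Therefore
$\eta^G\in\Irr(B)$ is $\Ga$-invariant. Its height is $\log_2|D:D_0|>0$, which
is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By \cite{KM}, (1) implies~(2). Since $\sigma\in\cJ_\theta$, (2) implies~(3).
Now choose a finite subgroup $\Ga\le\cJ_\theta$ that contains $\sigma$ and has
the same image as $\cJ_\theta$ in $\Gal(\QQ_{|G|}/\QQ)$. It is admissible for
$B$, so (3) implies~(1) by Theorem~\ref{thm:B}.
\end{proof}

\end{document}
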